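\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\lD}{\underline D}
\newcommand{\uD}{\overline D}
\newcommand{\Pc}{\mathcal P_c}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the dimension formulae\\ for the image measures of random fields}
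\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_X$ be the image of a finite Borel measure $\mu$ on $\R^N$ under an $\R^d$-valued random field $X$. Shieh and Xiao computed the Hausdorff and packing dimensions of $\mu_X$ from a maximal inequality and a small ball estimate. We obtain all four of their formulae from one comparison between the $\mu_X$-mass of a ball and a potential of $\mu$. The proof uses only first moments and a sum over a grid of cubes. It also allows the maximal inequality to be replaced by a tail bound for single increments, so the formulae extend to stable fields with unbounded sample functions.

\medskip\noindent
\emph{Keywords:} Hausdorff dimension; image measure; local dimension; packing dimension profile; stable random field.
\end{abstract}

\section{Introduction}

The Hausdorff and packing dimensions of a random image describe its structure at small scales, and in general they obey different laws. The basic example is fractional Brownian motion $X\colon\R^N\to\R^d$ of index $H$. For a Borel set $E$, almost surely,
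\begin{equation}\label{eq:sets}
\dimh X(E)=\min\Bigl\{d,\frac1H\dimh E\Bigr\},\qquad
\dimp X(E)=\frac1H\Dim_{Hd}E;
\end{equation}
see Kahane (1985), Chapter 18, and Xiao (1997). Here $\Dim_a$ is the packing dimension profile of Falconer and Howroyd (1997).

Shieh and Xiao (2010) found a version of these laws that requires neither Gaussian distributions nor continuous paths. Their main results, Theorems 3.8 and 3.12, concern the image $\mu_X=\mu\circ X^{-1}$ of an arbitrary finite Borel measure $\mu$. Suppose that $X$ satisfies a maximal inequality (C1) with every exponent below $H$, and a small ball estimate (C2) with every exponent above $H$; both conditions are recalled in Section~\ref{sec:measures}. Then, almost surely,
\begin{align}
\dimh\mu_X&=\min\Bigl\{d,\frac1H\dimh\mu\Bigr\},&
\dimh^*\mu_X&=\min\Bigl\{d,\frac1H\dimh^*\mu\Bigr\},\label{eq:H}\\
\dimp\mu_X&=\frac1H\Dim_{Hd}\mu,&
\dimp^*\mu_X&=\frac1H\Dim^*_{Hd}\mu.\label{eq:P}
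\end{align}

Their proof has four separate parts: an upper and a lower bound for each kind of dimension. The upper bound in \eqref{eq:P} is quoted from work of Schilling and Xiao. The lower bound estimates a potential of $\mu_X$ with a logarithmic loss, which is then removed by the continuity of $a\mapsto\Dim_a\mu$. Related packing dimension formulae were later proved by Balka (2016) for Gaussian fields with drift, and by Angelini (2026) for random H\"older maps and compactly supported measures. Their upper bounds pass through the identity $\dimp\nu=\Dim_d\nu$ for measures on $\R^d$ (Falconer and Howroyd (1997), Corollary 3), or through an extension of it.

The purpose of this paper is to prove \eqref{eq:H} and \eqref{eq:P} together, without any theorem about profiles. Let
\[
F(t,r)=\int\min\bigl\{1,(r/\|s-t\|)^{Hd}\bigr\}\,\mu(ds).
\]
For $0<h<H<h'$ we show that, at a typical point $t$ and up to factors logarithmic in $r=2^{-n}$,
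\begin{equation}\label{eq:idea}
\mu_X\bigl(B(X(t),r^{h'})\bigr)\ \lesssim\ F(t,r)\ \lesssim\ \mu_X\bigl(B(X(t),r^{h})\bigr).
\end{equation}
This holds at all small scales, so lower limits give \eqref{eq:H} and upper limits give \eqref{eq:P}. The first inequality is (C2) integrated against $\mu$. For the second, the loss in the exponent of (C1) works in our favour. An increment bound with exponent $H_1<H$ turns the kernel of $F$ into a kernel on $\R^d$ that decays with exponent $Hd/H_1>d$. Such a kernel is summable over a grid, and this is enough to compare its potential with the mass of one ball. The only outside result used for \eqref{eq:H} and \eqref{eq:P} is the textbook description \eqref{eq:dims} of the dimensions of a measure by its local dimensions.

Several ingredients have precedents. Local dimensions of projected measures were studied through potentials by Hunt and Kaloshin (1997) and by Falconer and O'Neil (1999), whose use of convolution kernels is the closest forerunner of \eqref{eq:idea}. Feng, Lo and Ma (2022) obtain analogous pointwise formulae on typical self-affine sets, treating lower and upper local dimensions separately. Balka (2016) bounds packing dimension from below by expected masses of balls, as we do. Transporting a kernel by a H\"older bound is also standard; see, for example, Angelini (2026). Finally, Lemma~\ref{lem:grid} is a form of the covering lemma of kernel regression; see Devroye and Krzy\.zak (1989). Our contribution is to apply that lemma at the exponent $Hd/H_1$, and to control the large increments on average instead of uniformly.

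Section~\ref{sec:pre} contains the definitions and three short lemmas. The main theorem is proved in Section~\ref{sec:measures}. The last two sections give consequences: Section~\ref{sec:sets} recovers \eqref{eq:sets} for H\"older fields, and Section~\ref{sec:app} treats stable fields for which (C1) fails.

We write $B(x,r)$ for the closed Euclidean ball and put $r_n=2^{-n}$. The letter $K$ stands for a finite constant whose value may change. Multiplying a non-zero finite measure by a positive constant changes none of its dimensions, so all measures are taken to be Borel probability measures.

\section{Preliminaries}\label{sec:pre}

\subsection{Dimensions and profiles of measures}

For $a>0$ and $u\ge0$, let $k_a(u)=\min\{1,u^{-a}\}$, with $k_a(0)=1$. This kernel is non-increasing in both $u$ and $a$, and $k_a(u^h)=k_{ah}(u)$ for $h>0$. For a measure $\mu$ on a Euclidean space, put
\[
F_a^\mu(t,r)=\int k_a\bigl(\|s-t\|/r\bigr)\,\mu(ds).
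\]

The \emph{lower} and \emph{upper orders} of a non-decreasing function $g\colon(0,1)\to(0,1]$ are the lower and upper limits of $\log g(r)/\log r$ as $r\downarrow0$. Since $g$ is monotone and $\log r_{n+1}/\log r_n\to1$, both can be computed along $(r_n)$. Taking logarithms, we see that for $h>0$ and for either order,
\begin{equation}\label{eq:ord}
\begin{gathered}
\operatorname{ord}\bigl(r\mapsto g(r^h)\bigr)=h\operatorname{ord}g,\\
g_1(r_n)=O\bigl(n^2g_2(r_n)\bigr)\ \Longrightarrow\ \operatorname{ord}g_1\ge\operatorname{ord}g_2.
\end{gathered}
\end{equation}

For $t\in\supp\mu$, the local dimensions $\lD(\mu,t)$ and $\uD(\mu,t)$ are the orders of $r\mapsto\mu(B(t,r))$. We denote the orders of $r\mapsto F_a^\mu(t,r)$ by $\lD_a(\mu,t)$ and $\uD_a(\mu,t)$. A relation written with an unadorned $D$ is asserted both for lower orders and for upper orders.

Let $\dim$ be $\dimh$ or $\dimp$. Then $\dim\mu$ is the infimum of $\dim A$ over Borel sets with $\mu(A)>0$, and $\dim^*\mu$ is the infimum over those with $\mu(A)=1$. It is classical that
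\begin{equation}\label{eq:dims}
\begin{aligned}
\dimh\mu&=\essinf\lD(\mu,\cdot),&\qquad \dimh^*\mu&=\esssup\lD(\mu,\cdot),\\
\dimp\mu&=\essinf\uD(\mu,\cdot),&\dimp^*\mu&=\esssup\uD(\mu,\cdot),
\end{aligned}
\end{equation}
where the essential bounds refer to $\mu$; see Hu and Taylor (1994) or Falconer (1997), Section~10.1.

The packing dimension profiles of $\mu$ are
\begin{align*}
\Dim_a\mu&=\sup\Bigl\{b\ge0:\liminf_{r\to0}r^{-b}F_a^\mu(t,r)=0\text{ for $\mu$-a.e. }t\Bigr\},\\
\Dim_a^*\mu&=\inf\Bigl\{b>0:\liminf_{r\to0}r^{-b}F_a^\mu(t,r)>0\text{ for $\mu$-a.e. }t\Bigr\},
\end{align*}
with $\sup\varnothing=0$. The lower limit here is $0$ if $b<\uD_a(\mu,t)$ and $\infty$ if $b>\uD_a(\mu,t)$. The definitions therefore say that
\begin{equation}\label{eq:profiles}
\Dim_a\mu=\essinf\uD_a(\mu,\cdot),\qquad \Dim_a^*\mu=\esssup\uD_a(\mu,\cdot).
\end{equation}

\subsection{Three lemmas}

All our almost sure estimates come from the following familiar fact.

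\begin{lemma}\label{lem:moment}
If $Z_n\ge0$ are random variables with $\sup_n\E Z_n<\infty$, then almost surely $Z_n\le n^2$ for all large $n$.
\end{lemma}

\begin{proof}
The sum $\sum_n n^{-2}Z_n$ has finite mean, so its terms tend to zero almost surely.
\end{proof}

The lower order of a potential can be read off from the lower local dimension.

\begin{lemma}\label{lem:lower}
For $a>0$ and $t\in\supp\mu$, we have $\lD_a(\mu,t)=\min\{a,\lD(\mu,t)\}$.
\end{lemma}

\begin{proof}
For $r<1$, the potential $F_a^\mu(t,r)$ is at least $\mu(B(t,r))$ and at least $r^a\mu(B(t,1))$. This gives ``$\le$''. If $0<b<\min\{a,\lD(\mu,t)\}$, then $\mu(\{t\})=0$ and $k_a(u)\le u^{-b}$, so
\[
r^{-b}F_a^\mu(t,r)\le\int\|s-t\|^{-b}\,\mu(ds)\le1+\sum_{j\ge0}2^{(j+1)b}\mu\bigl(B(t,2^{-j})\bigr)<\infty.
\]
Hence $\lD_a(\mu,t)\ge b$.
\end{proof}

The last lemma is the only place where the geometry of $\R^d$ enters.

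\begin{lemma}\label{lem:grid}
Let $\nu$ be a measure on $\R^d$ and let $q>d$. For $\nu$-a.e.\ $x$,
\[
F_q^\nu(x,\rho_n)\le n^2\,\nu\bigl(B(x,\rho_n)\bigr)\qquad\text{for all large }n,
\]
where $(\rho_n)$ is any sequence of positive numbers fixed in advance.
\end{lemma}

\begin{proof}
Given $\rho>0$, partition $\R^d$ into a grid of half-open cubes $Q$ of diameter $\rho$. If $x\in Q$, then $Q\subset B(x,\rho)$. Thus $\int_Q\nu(B(x,\rho))^{-1}\nu(dx)\le1$ for every $Q$. For $j\ge0$, at most $K2^{jd}$ cubes come within distance $2^j\rho$ of a given point $y$. Therefore
\[
\int\frac{k_q(\|x-y\|/\rho)}{\nu(B(x,\rho))}\,\nu(dx)
\le\sum_Q k_q\bigl(\dist(y,Q)/\rho\bigr)
\le K\sum_{j\ge0}2^{j(d-q)}<\infty,
\]
with $K$ depending only on $d$ and $q$. Integrating against $\nu(dy)$ shows that $F_q^\nu(x,\rho)/\nu(B(x,\rho))$ has $\nu$-mean bounded uniformly in $\rho$. Now apply Lemma~\ref{lem:moment} on $(\R^d,\nu)$.
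\end{proof}

\section{Dimensions of the image measures}\label{sec:measures}

Let $X=\{X(t),t\in\R^N\}$ take values in $\R^d$. As in Shieh and Xiao (2010), the map $(\omega,t)\mapsto X(t,\omega)$ is assumed to be jointly measurable. Their two conditions, with positive exponents $H_1$ and $H_2$, are as follows.
\begin{itemize}
\item[(C1)] For some $\beta,h_0,u_0,K>0$, all $t\in\R^N$, $h\in(0,h_0)$ and $u\ge u_0$,
\[
\P\Bigl\{\sup_{\|s-t\|\le h}\|X(s)-X(t)\|\ge uh^{H_1}\Bigr\}\le Ku^{-\beta}.
\]
\item[(C2)] For some $K\ge1$, all $s\ne t$ and all $u>0$,
\[
\P\bigl\{\|X(s)-X(t)\|\le u\|s-t\|^{H_2}\bigr\}\le K\min\{1,u^d\}.
\]
\end{itemize}
In place of (C1) we need only the following.
\begin{itemize}
\item[(C1$^\circ$)] For some $\beta,\delta,K>0$, all $s,t$ with $\|s-t\|\le\delta$ and all $u\ge1$,
\[
\P\bigl\{\|X(s)-X(t)\|>u\|s-t\|^{H_1}\bigr\}\le Ku^{-\beta}.
\]
\end{itemize}
To deduce (C1$^\circ$) from (C1), take $\delta<h_0$ and $h=\|s-t\|$, and enlarge $K$ to cover $1\le u<u_0$.

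Fix $H>0$ and a measure $\mu$ on $\R^N$, whose support need not be bounded. Abbreviate
\[
F(t,r)=F_{Hd}^\mu(t,r),\qquad
M(t,r)=\mu_X\bigl(B(X(t),r)\bigr)=\mu\{s:\|X(s)-X(t)\|\le r\}.
\]
In this section ``a.e.'' refers to the measure $\P\otimes\mu$ on pairs $(\omega,t)$. By Tonelli's theorem, $M$ and the other integrals in $s$ below are measurable in $(\omega,t)$, and ``a.e.'' is the same as ``almost surely, for $\mu$-a.e.\ $t$''. Note that $t\in\supp\mu$ and $X(t)\in\supp\mu_X$ a.e.

We begin with the upper bound for the local dimensions of $\mu_X$.

\begin{proposition}\label{prop:upper}
If \textup{(C1$^\circ$)} holds for every $H_1\in(0,H)$, then
\[
H\,D(\mu_X,X(t))\le D_{Hd}(\mu,t)\qquad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Fix $0<h<H_1<H$, take $\beta$ and $\delta$ from (C1$^\circ$), and put $\ep=H_1-h$ and $q=Hd/H_1>d$. Given $t$ and $r\in(0,1)$, call a point $s\in B(t,\delta)$ \emph{good} if
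\[
\|X(s)-X(t)\|\le r^{-\ep}\|s-t\|^{H_1}.
\]
For such a point,
\begin{equation}\label{eq:kernel}
k_{Hd}\Bigl(\frac{\|s-t\|}{r}\Bigr)
=k_q\Bigl(\frac{\|s-t\|^{H_1}}{r^{H_1}}\Bigr)
\le k_q\Bigl(\frac{\|X(s)-X(t)\|}{r^h}\Bigr).
\end{equation}
Let $W(t,r)$ be the contribution to the integral $F(t,r)$ from the points of $B(t,\delta)$ that are not good. Condition (C1$^\circ$) with $u=r^{-\ep}$ gives
\begin{equation}\label{eq:bad}
\E W(t,r)\le Kr^{\ep\beta}F(t,r).
\end{equation}
The integrand of $F(t,r)$ is non-increasing in $\|s-t\|$, so its $\mu$-average over $B(t,\delta)$ is at least its average over $\R^N$. Together with \eqref{eq:kernel}, this yields
\[
\mu(B(t,\delta))\,F(t,r)
\le\int_{B(t,\delta)}k_{Hd}\bigl(\|s-t\|/r\bigr)\,\mu(ds)
\le F_q^{\mu_X}\bigl(X(t),r^h\bigr)+W(t,r).
\]
Take $r=r_n$. Bound the first term on the right by Lemma~\ref{lem:grid}, applied to $\mu_X$ for each $\omega$. Bound the second by \eqref{eq:bad} and Lemma~\ref{lem:moment}, applied to $W(t,r_n)/(r_n^{\ep\beta}F(t,r_n))$. We obtain, a.e.\ and for all large $n$,
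\[
\mu(B(t,\delta))\,F(t,r_n)\le n^2M(t,r_n^h)+n^2r_n^{\ep\beta}F(t,r_n).
\]
Since $\mu(B(t,\delta))>0$ and $n^2r_n^{\ep\beta}\to0$, it follows that $F(t,r_n)=O(n^2M(t,r_n^h))$. By \eqref{eq:ord}, $hD(\mu_X,X(t))\le D_{Hd}(\mu,t)$ a.e. Let $h\uparrow H$ along a sequence.
\end{proof}

The lower bound needs a single expectation.

\begin{proposition}\label{prop:lower}
If \textup{(C2)} holds with an exponent $H_2\ge H$, then
\[
H_2\,D(\mu_X,X(t))\ge D_{Hd}(\mu,t)\qquad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Use (C2) with $u=(r/\|s-t\|)^{H_2}$ when $s\ne t$, and the trivial bound $1$ when $s=t$. This gives
\[
\E M(t,r^{H_2})=\int\P\bigl\{\|X(s)-X(t)\|\le r^{H_2}\bigr\}\,\mu(ds)
\le KF^\mu_{H_2d}(t,r)\le KF(t,r).
\]
By Lemma~\ref{lem:moment}, a.e.\ we have $M(t,r_n^{H_2})\le n^2F(t,r_n)$ for all large $n$. Apply \eqref{eq:ord}.
\end{proof}

We can now prove the main theorem. Because (C1) implies (C1$^\circ$), it contains Theorems 3.8 and 3.12 of Shieh and Xiao (2010).

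\begin{theorem}\label{thm:main}
Let $X$ be a jointly measurable random field on $\R^N$ with values in $\R^d$, and let $H>0$. Assume \textup{(C1$^\circ$)} for every $H_1\in(0,H)$, and assume \textup{(C2)} either for every $H_2>H$ or for $H_2=H$. All constants in these conditions may depend on the exponents. Let $\mu$ be a non-zero finite Borel measure on $\R^N$. Then almost surely, for $\mu$-a.e.\ $t$,
\begin{equation}\label{eq:local}
\lD(\mu_X,X(t))=\min\Bigl\{d,\frac1H\lD(\mu,t)\Bigr\},\qquad
\uD(\mu_X,X(t))=\frac1H\uD_{Hd}(\mu,t).
\end{equation}
In particular, \eqref{eq:H} and \eqref{eq:P} hold almost surely.
\end{theorem}

\begin{proof}
Combine the two propositions, letting $H_2\downarrow H$ along a sequence if necessary. This gives $HD(\mu_X,X(t))=D_{Hd}(\mu,t)$ a.e., which is \eqref{eq:local} by Lemma~\ref{lem:lower}. The essential bounds of $D(\mu_X,X(\cdot))$ under $\mu$ are those of $D(\mu_X,\cdot)$ under $\mu_X$. Hence, by \eqref{eq:dims} and \eqref{eq:profiles}, taking essential infima and suprema in \eqref{eq:local} gives \eqref{eq:H} and \eqref{eq:P}.
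\end{proof}

\section{Dimensions of the image sets}\label{sec:sets}

The two propositions also give Theorem 4.5 of Shieh and Xiao (2010). The passage from measures to sets follows their method. (Their Theorem 4.9, on $\dimh X(E)$ without a H\"older condition, rests on a separate covering argument that we do not revisit.)

Let $\Pc(E)$ be the set of probability measures with compact support contained in $E$. By definition, $\Dim_aE=\sup\{\Dim_a\mu:\mu\in\Pc(E)\}$. We use two standard facts about a non-empty analytic set $E$.
\begin{itemize}
\item[(a)] For $\dim=\dimh$ and for $\dim=\dimp$, we have $\dim E=\sup\{\dim\mu:\mu\in\Pc(E)\}$. The first case follows from Frostman's lemma; for the second, see Falconer and Howroyd (1997).
\item[(b)] If $f\colon\R^N\to\R^d$ is continuous, then $f(E)$ is analytic and there is a universally measurable map $g\colon f(E)\to E$ with $f\circ g=\mathrm{id}$. This is the Jankov--von Neumann theorem; see Kechris (1995), Theorem 18.1.
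\end{itemize}

\begin{theorem}
Let $H\in(0,1]$. Suppose that $X$ is almost surely H\"older continuous of every order less than $H$ on every compact set. Suppose also that, for every $H_2>H$, \textup{(C2)} holds for pairs with $0<\|s-t\|\le1$. Then \eqref{eq:sets} holds almost surely for each non-empty analytic set $E\subset\R^N$.
\end{theorem}

\begin{proof}
Let $\Delta(\mu)$ be $\min\{d,H^{-1}\dimh\mu\}$ when $\dim=\dimh$, and $H^{-1}\Dim_{Hd}\mu$ when $\dim=\dimp$. We must show that $\dim X(E)$ equals $\Delta(E):=\sup\{\Delta(\mu):\mu\in\Pc(E)\}$. By \eqref{eq:dims} and \eqref{eq:profiles}, conditioning a measure on a set of positive mass decreases neither $\dim$ nor $\Delta$. Note also that Propositions~\ref{prop:upper} and~\ref{prop:lower} use their hypotheses only for $s,t\in\supp\mu$.

For the lower bound, take $\mu\in\Pc(E)$ and condition it on a closed ball of diameter $1$ and positive mass, obtaining $\mu'$. Almost surely $\mu'_X\in\Pc(X(E))$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:lower} give
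\[
\dim X(E)\ge\dim\mu'_X\ge\Delta(\mu')\ge\Delta(\mu)\qquad\text{a.s.}
\]
Let $\Delta(\mu)\to\Delta(E)$ along a sequence of measures.

For the upper bound, fix a sample function $f$ with the stated H\"older property. Viewed as a deterministic field, $f$ satisfies (C1$^\circ$) on each compact set for every $H_1<H$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} therefore give $\dim\mu_f\le\Delta(E)$ for all $\mu\in\Pc(E)$. Let $\nu\in\Pc(f(E))$. By Lusin's theorem, the map $g$ in (b) is continuous on some compact set $C\subset f(E)$ with $\nu(C)>0$. Let $\nu'$ be $\nu$ conditioned on $C$, and put $\mu=\nu'_g$. Then $\mu\in\Pc(E)$ and $\mu_f=\nu'$, so $\dim\nu\le\dim\nu'\le\Delta(E)$. By (a), $\dim f(E)\le\Delta(E)$.
\end{proof}

\section{Applications}\label{sec:app}

The hypotheses of Theorem~\ref{thm:main} involve only the laws of single increments. For self-similar fields they can be checked with no information about sample functions.

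\begin{corollary}\label{cor:sssi}
Let $X$ be jointly measurable and $H$-self-similar with stationary increments, where $H>0$. Suppose that the vectors $X(e)$, $\|e\|=1$, have uniformly bounded densities, and that $\sup_{\|e\|=1}\E\|X(e)\|^\beta<\infty$ for some $\beta>0$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Self-similarity forces $X(0)=0$ a.s. Thus, for $s\ne t$, the vector $(X(s)-X(t))/\|s-t\|^H$ has the law of $X(e)$ with $e=(s-t)/\|s-t\|$. The density bound gives (C2) with $H_2=H$. Markov's inequality gives (C1$^\circ$), with $\delta=1$, for every $H_1\le H$.
\end{proof}

\begin{example}[Linear fractional stable fields]
Let $0<\alpha<2$ and $0<H<1$, with $H\ne N/\alpha$. Let $M_\alpha$ be a symmetric $\alpha$-stable random measure on $\R^N$ with Lebesgue control measure, and set
\[
Z(t)=\int_{\R^N}\bigl(\|t-s\|^{H-N/\alpha}-\|s\|^{H-N/\alpha}\bigr)\,M_\alpha(ds).
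\]
This field is $H$-self-similar with stationary increments, and $Z(s)-Z(t)$ is symmetric $\alpha$-stable with scale $c\|s-t\|^H$ for some $c>0$. In particular, $Z$ is continuous in probability and has a separable, jointly measurable version. Let the $d$ coordinates of $X$ be independent copies of that version. A non-degenerate symmetric $\alpha$-stable law has a bounded density and finite moments of all orders $\beta\in(0,\alpha)$. By Corollary~\ref{cor:sssi}, \eqref{eq:H} and \eqref{eq:P} hold almost surely for each non-zero finite Borel measure $\mu$.

When $N\ge2$, or when $N=1$ and $\alpha H<1$, the sample functions are unbounded on every interval; see Maejima (1983) and Samorodnitsky and Taqqu (1994), Section 10.2. Condition (C1) then fails, and these cases are left out in Example 5.4 of Shieh and Xiao (2010).
\end{example}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
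\setlength{\leftskip}{1.5em}
\setlength{\parskip}{3pt}

\noindent\hspace*{-1.5em}Angelini, N. (2026). A threshold for full packing dimension of H\"older images of sets and measures. arXiv:2609.11301.

Balka, R. (2016). Packing dimension of images and graphs of Gaussian random fields with drift. arXiv:1610.06474.

Devroye, L. and Krzy\.zak, A. (1989). An equivalence theorem for $L_1$ convergence of the kernel regression estimate. \emph{J. Statist. Plann. Inference} \textbf{23} 71--82.

Falconer, K.J. (1997). \emph{Techniques in Fractal Geometry}. Chichester: Wiley.

Falconer, K.J. and Howroyd, J.D. (1997). Packing dimensions of projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121} 269--286.

Falconer, K.J. and O'Neil, T.C. (1999). Convolutions and the geometry of multifractal measures. \emph{Math. Nachr.} \textbf{204} 61--82.

Feng, D.-J., Lo, C.-H. and Ma, C.-Y. (2022). Dimensions of projected sets and measures on typical self-affine sets. arXiv:2209.00228.

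Hu, X. and Taylor, S.J. (1994). Fractal properties of products and projections of measures in $\R^d$. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{115} 527--544.

Hunt, B.R. and Kaloshin, V.Yu. (1997). How projections affect the dimension spectrum of fractal measures. \emph{Nonlinearity} \textbf{10} 1031--1046.

Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, 2nd ed. Cambridge: Cambridge Univ. Press.

Kechris, A.S. (1995). \emph{Classical Descriptive Set Theory}. New York: Springer.

Maejima, M. (1983). A self-similar process with nowhere bounded sample paths. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{65} 115--119.

Samorodnitsky, G. and Taqqu, M.S. (1994). \emph{Stable Non-Gaussian Random Processes}. New York: Chapman \& Hall.

Shieh, N.-R. and Xiao, Y. (2010). Hausdorff and packing dimensions of the images of random fields. \emph{Bernoulli} \textbf{16} 926--952.

Xiao, Y. (1997). Packing dimension of the image of fractional Brownian motion. \emph{Statist. Probab. Lett.} \textbf{33} 379--387.

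\endgroup
\end{document}
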